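\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{enumerate,amsmath,amssymb,amsthm,hyperref}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm m}}
\newcommand{\Fq}{\F_q}
\newcommand{\Fqn}{\F_{q^n}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\PG}{PG}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\N}{N}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
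\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{A logarithmic bound for the stabilizer of a scattered linearized polynomial
and the homologies of the related translation planes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $f(x)\in\Fqn[x]$, $n>2$, be a scattered polynomial not of pseudoregulus type, and let $q^t-1$
be the order of the stabilizer in $\GL(2,q^n)$ of its graph. Longobardi and Zanella showed that
$t$ is a proper divisor of $n$, and that it governs the standard form of $f(x)$ and the homologies
of the translation plane $\cA_f$. We restrict the divisors that can occur:
$(i)$~for every prime power $q$ one has $t<4+6\log_q(n/2)$;
$(ii)$~if $t\ge3$ and $(n,t)$ is neither $(6,3)$ nor $(8,4)$, then $q^t<n^{70}$;
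$(iii)$~for $q>3$, the two groups of affine homologies of $\cA_f$ have order less than $q^3n^6/48$.
The proof of $(i)$ rests on twisted characters of $\PGL(2,q^t)$ and on square-root cancellation in an
exponential sum over a possibly singular determinantal variety.
\end{abstract}

\section{Introduction}

An $\Fq$-linearized polynomial $f(x)\in\Fqn[x]$ is \emph{scattered} when $f(x)/x$ takes distinct
values on distinct one-dimensional $\Fq$-subspaces of $\Fqn$. Such a polynomial gives rise to a
maximum scattered linear set of $\PG(1,q^n)$ \cite{BL}, to a maximum rank distance code
$\langle x,f(x)\rangle_{\Fqn}$ \cite{Sh}, and to a translation plane $\cA_f$ \cite{CLZ,LP};
see \cite{survey} for an overview. The stabilizer $G_f$ in $\GL(2,q^n)$ of the graph of $f(x)$,
together with the zero matrix, is a field of order $q^t$, isomorphic to the right idealizer of the
code. Longobardi and Zanella \cite{LZ} proved that for $t>1$ the polynomial has a standard form
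$\sum_jc_jx^{q^{s+jt}}$, and that for $q>3$ the plane $\cA_f$ has two symmetric groups of affine
homologies of order $(q^t-1)/(q-1)$.

These theorems do not say which $t$ occur. The value $t=n$ characterizes the pseudoregulus type,
and otherwise the only general restriction in the literature appears to be that $t$ is a proper
divisor of $n$. Yet all the other stabilizers computed in \cite{GGLT,survey,LZ} have $t\le2$, apart
from those of the binomials of \cite{CMPZ}, where $(n,t)$ is $(6,3)$ or $(8,4)$.
The closest earlier result is due to Polverino, Zini and Zullo \cite{PZZ}. It concerns $n=2t$, and
states that $x^{q^s}+\delta x^{q^{s+t}}$, $\delta\ne0$, is not scattered when $t\ge4s+2$.
Binomials are further studied, for large $q$, in \cite{BGGM,TZ}. The classification of exceptional
scattered polynomials \cite{BGZ} concerns a fixed polynomial over infinitely many extensions, and
so does not bound $t$ for a given $n$.

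In Section~\ref{s:bound} we prove that, for every $q$ and every $f(x)$ not of pseudoregulus type,
\[
 t\ge5\quad\Longrightarrow\quad q^{t-4}<\left(\frac{2n}{t}+1\right)^6 .
\]
Nothing is assumed on $s$ or on the number of terms. Thus the bound $t\le n/2$ is replaced by
$t<4+6\log_q(n/2)$, where the summand $4$ cannot be lowered, in view of the examples with $n=8$.
The usual approach treats the conjugates of an unknown as independent variables and counts points
over $\Fq$; it requires $q$ to be large. We work instead over $\F_{q^t}$, with a surface of degree
$n/t$ in $\PGL(2,q^t)$, and show that it contains an element $\gamma^{-1}\gamma^{\sigma}$, where
$\sigma$ raises the entries to the power $q^s$. Such elements are detected by the twisted
characters introduced by Shintani \cite{Shi}.
In Section~\ref{s:34} we treat $t=3,4$ by the usual approach, as in \cite{BGGM,TZ}. It follows that
$t\ge3$ forces $q^t<n^{70}$, outside the two known exceptions.
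In Section~\ref{s:tp} we draw the consequences for the planes $\cA_f$.

It is natural to expect that $(6,3)$ and $(8,4)$ are the only pairs $(n,t)$ with $3\le t<n$,
whatever $q$ is. We do not prove this. What remains open is the range in which $q^t$ is bounded
by a fixed power of $n/t$; see Remark~\ref{r:open}.

\section{Preliminaries and notation}

Throughout, $q$ is a prime power, $n>2$, and $\K$ is an algebraic closure of $\Fq$.
For a scattered polynomial $f(x)\in\Fqn[x]$, let $U_f=\{(x,f(x))\colon x\in\Fqn\}$, let $G_f$ be
the stabilizer of $U_f$ in $\GL(2,q^n)$, and let $G_f^\circ=G_f\cup\{O\}$.
Two polynomials are \emph{$\GL$-equivalent} if their graphs lie in one $\GL(2,q^n)$-orbit. Those
equivalent to a scattered monomial are \emph{of pseudoregulus type}.

\begin{theorem}\cite[Sections 3 and 4]{LZ}\label{t:LZ}
The set $G_f^\circ$ is a field of order $q^t$, where $n=mt$ for some integer $m$.
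If $t>1$, then $f(x)$ is $\GL$-equivalent to a bijective polynomial
\begin{equation}\label{e:sf}
 h(x)=\sum_{j=0}^{m-1}c_jx^{q^{s+jt}},\qquad 0<s<t,\quad (s,t)=1,
\end{equation}
such that $S=\{j\colon c_j\ne0\}$ lies in no coset of a proper subgroup of $\Z_m$.
A scattered polynomial whose stabilizer is diagonal of order $q^t-1$ is itself of this form.
\end{theorem}

So $m=1$ if and only if $f(x)$ is of pseudoregulus type. We may replace $h$ by $h^{-1}$, which
replaces $s$ by $t-s$. For $q=2$ the map $h(x)/x$ permutes $\Fqn^*$, and Payne's theorem \cite{Pa}
states that an additive permutation with this property is a monomial; hence $m=1$.
In the proofs we therefore assume $q>2$, $t>1$ and $m>1$, and we put
\[
 Q=q^t,\qquad K=\F_Q,\qquad r=q^s,\qquad x^\sigma=x^r\quad(x\in K).
\]

We identify $z\in\Fqn$ with the multiplication by $z$. Since $h$ is $\sigma$-semilinear,
$hzh^{-1}$ is $K$-linear. The equation $h(zx)=zh(x)$ shows that $h$ is scattered if and only if
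\begin{equation}\label{e:crit}
 \det\nolimits_K(z-hzh^{-1})\ne0\quad\mbox{for all }z\in\Fqn\setminus\Fq ;
\end{equation}
compare \cite{Za} for a criterion of the same kind over $\Fq$.

Vectors of $\K^m$, indexed by $\Z_m$, will also be read as diagonal matrices, and
$\one=(1,\dots,1)$. For $A\in\GL(m,\K)$ define
\[
 P_A(x,y)=\det(x-AyA^{-1})=\frac{\det\bigl(A_{ik}(x_i-y_k)\bigr)}{\det A}.
\]
This is a form of degree $m$. It is \emph{multi-affine}, that is, of degree at most one in each
variable, and
\begin{equation}\label{e:diag}
 P_A(x,c\one)=\prod_i(x_i-c),\qquad P_A(c\one,y)=\prod_k(c-y_k).
\end{equation}
Let $\cW_A\subset\A^{2m}$ be its zero set.
Call $A$ \emph{indecomposable} if it maps no proper nonzero coordinate subspace onto a coordinate
subspace. Then $A^{-1}$ is indecomposable too.

The Dickson matrix of the $K$-linear map $\sum_jc_jx^{Q^j}$ is $A=(c_{k-i}^{Q^i})_{i,k}$.
If $\bz=(z^{Q^i})_i$, then the Dickson matrices of $z$ and $hzh^{-1}$ are $\bz$ and
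$A\bz^rA^{-1}$. Thus the determinant in \eqref{e:crit} is $P_A(\bz,\bz^r)$.
This $A$ is indecomposable. Indeed, $A\K^J=\K^I$ implies $J-j=I$ for all $j\in S$, so $J$ is
invariant under $S-S$, which generates $\Z_m$.

The first part of the next lemma is a form of a theorem of Frobenius; see \cite{Sc}.

\begin{lemma}\label{l:P}
Let $A\in\GL(m,\K)$ be indecomposable, $m>1$.
\begin{enumerate}[$(i)$]
\item If $x$ has distinct coordinates, then $P_A(x,\cdot)$ is irreducible. The same holds with the
roles of $x$ and $y$ exchanged.
\item $P_A$ is irreducible. At a general point $(x,y)$ of $\cW_A$ the $2m$ coordinates are distinct,
and $xAw=Ayw$ for a vector $w$ such that neither $w$ nor $Aw$ has a zero coordinate.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $M=A^{-1}xA$. The invariant subspaces of $x$ are the coordinate subspaces, so no proper nonzero
coordinate subspace is invariant under $M$. Hence the digraph of $M$ is strongly connected.
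Every entry of $(y-M)^{-1}$ is then nonzero, because in its expansion in the $y_k^{-1}$ a shortest
path gives a monomial that no other walk gives.
Suppose that $D=\det(y-M)$ factors. Being multi-affine, it factors into polynomials in disjoint sets
of variables. For $y_j$, $y_k$ in different factors,
$\partial_jD\,\partial_kD-D\,\partial_j\partial_kD=0$. By Jacobi's identity this expression is the
product of the entries $(j,k)$ and $(k,j)$ of the adjugate of $y-M$, a contradiction.
Since $P_A(x,y)=\pm P_{A^{-1}}(y,x)$, this proves $(i)$.

The coefficient of $\prod y_k$ in $P_A$ is $\pm1$, so a factorization of $P_A$ would contradict $(i)$.
Therefore no difference of two variables, and no first partial derivative of $P_A$, vanishes on
$\cW_A$. At a general point, $xA-Ay$ thus has corank one. If $w$ spans its kernel, then
$\partial P_A/\partial x_i$ and $\partial P_A/\partial y_k$ are multiples of $(Aw)_i$ and $w_k$,
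respectively.
\end{proof}

\section{A bound for the stabilizer}\label{s:bound}

\subsection{A family of plane curves}

Call $z\in\Fqn$ a \emph{generator} if $K(z)=\Fqn$. To a generator we attach the plane curve
\[
 \cC_z\colon\ \det\nolimits_K(Xz-Yhzh^{-1}+Z)=0
\]
of degree $m$ over $K$. With $A$ the Dickson matrix above, its equation is the specialization at
$\bz=(z^{Q^i})_i$ of
\[
 \Phi=P_A(X\bz+Z\one,\,Y\bz^r)\in\K[z_0,\dots,z_{m-1},X,Y,Z].
\]

\begin{lemma}\label{l:Phi}
The polynomial $\Phi$ is irreducible.
\end{lemma}
\begin{proof}
It is a form in $X,Y,Z$, monic in $Z$, and
\[
 \Phi|_{Y=0}=\prod_i(Z+Xz_i),\qquad \Phi|_{X=0}=\prod_i(Z-Yz_i^r).
\]
Take its irreducible factors monic in $Z$. Each of the $2m$ displayed factors comes from exactly one
of them. The automorphism that raises the coefficients to the power $Q$ and sends $z_i$ to $z_{i+1}$
fixes $\Phi$. So it permutes the irreducible factors transitively, and they have a common degree $e$
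in $Z$.

Fix $j$. The exponents of $z_j$ in $\Phi$ lie in $\{0,1,r,r+1\}$. The factor $\Phi_1$ that gives
$Z-Yz_j^r$ has degree at least $r$ in $z_j$. Hence at most one other factor involves $z_j$, and it
has the form $\Phi_2=az_j+b$, with $a,b$ coprime and free of $z_j$. If there is no such factor, the
exponents of $z_j$ in $\Phi_1$ lie in $\{0,1,r,r+1\}$. If there is one, write
\[
 \Phi_1\Phi_2=(\alpha z_j+\beta)z_j^r+\gamma z_j+\delta
\]
with $\alpha,\beta,\gamma,\delta$ free of $z_j$. Substituting $z_j=-b/a$ gives
\[
 (-b)^r(\beta a-\alpha b)+a^r(\delta a-\gamma b)=0 .
\]
So $b^r$ divides $\delta a-\gamma b$. The degrees in $Z$ satisfy $\deg b=e$, $\deg a<e$,
$\deg\gamma<2e$ and $\deg\delta=2e$. Thus $\deg(\delta a-\gamma b)<3e\le re$, as $r\ge3$. It follows
that $\delta a=\gamma b$ and $\beta a=\alpha b$, and that only the exponents $0$ and $r$ of $z_j$
occur in $\Phi_1$.

Now write a new variable $v_j$ for $z_j^r$, for every $j$. By the above, the factors of $\Phi$ become
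multi-affine in the $z_j$ and $v_j$, and each of these variables occurs in only one of them.
Their product is therefore multi-affine, and equals $P_A(X\bz+Z\one,Y\mathbf v)$.
Put $X=Y=1$, $Z=0$. No factor becomes constant, since each involves some $z_j$, and $P_A$ involves
every variable. By Lemma~\ref{l:P} there is only one factor.
\end{proof}

We make this effective by Hensel lifting, in the manner of \cite{Kal}.

\begin{lemma}\label{l:most}
Assume $r\le\sqrt Q$ and $m^2\le\sqrt Q$. The proportion of the generators $z$ for which $\cC_z$ is
not absolutely irreducible is at most $3m^2/\sqrt Q$.
\end{lemma}
\begin{proof}
Put $X=1$. The line $Y=0$ meets $\cC_z$ in $m$ distinct conjugate points. So if $\cC_z$ is not
absolutely irreducible, its equation has a factor that reduces modulo $Y$ to
$F_0=\prod_{i\in I}(Z+z_i)$, for one of the fewer than $m$ proper subgroups $I$ of $\Z_m$.

Fix $I$ and treat the $z_i$ as variables. Let $G_0=\prod_{i\notin I}(Z+z_i)$, and let $R$ be the
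resultant of $F_0$ and $G_0$, a form of degree at most $m^2/4$. By Hensel's lemma,
\[
 \Phi=\Bigl(\sum_kF_kY^k\Bigr)\Bigl(\sum_kG_kY^k\Bigr)
\]
for unique $F_k,G_k\in\K[\bz,R^{-1}][Z]$ with $\deg F_k<|I|$ and $\deg G_k<m-|I|$ for $k>0$.
This factorization specializes to the corresponding one for each generator.
The pair $F_k,G_k$ is obtained from the earlier ones by solving a linear system of determinant
$\pm R$. By induction, $R^{2k-1}F_k$ and $R^{2k-1}G_k$ are polynomials for $k>0$.
Also, $\Phi$ is homogeneous when $z_i$ and $Z$ have weight $1$ and $Y$ has weight $1-r$.
Hence, for $k\le m$, the coefficients of $F_k$ and $G_k$ are homogeneous in $\bz$ of degree at most
$m+k(r-1)\le mr$.

Truncate the two series modulo $Y^{m+1}$. If the truncations had total degrees $|I|$ and $m-|I|$ in
$Y,Z$, their product would be $\Phi$, against Lemma~\ref{l:Phi} and Gauss's lemma. So one of them has
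a nonzero coefficient at a monomial of higher degree. This coefficient vanishes at every generator
that admits a factor as above. Its numerator has degree at most $m^3/2+mr$. In coordinates with
respect to a $K$-basis of $\Fqn$, it has at most $(m^3/2+mr)Q^{m-1}$ zeros.
There are at least $Q^m/2$ generators, so the proportion is at most
$(m^4+2m^2r)/Q\le3m^2/\sqrt Q$.
\end{proof}

\subsection{An exponential sum}

Let $\psi$ be the canonical additive character of $K$, and put $b_m=8m^3+4m^2+4m+2$.
Besides the trace formula and Deligne's bound on weights \cite{De}, we use two results.

\medskip\noindent\textbf{1}. Let $\rho$ be a multiplicative character of a finite field.
The direct image with compact supports of
$\cL_\psi(-e_1-e_2)\otimes\cL_\rho(e_1)\otimes\cL_{\rho^{-1}}(e_2)$ under the product map
$\Gm^2\to\Gm$ is a lisse sheaf of rank two, placed in degree one. It is tame at $0$, where its local
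monodromy is an extension of $\rho$ and $\rho^{-1}$ \cite[4.1.1 and 7.4.1]{Ka}.

\medskip\noindent\textbf{2}. Let $\phi$ be any Laurent polynomial in $N$ variables over a finite field.
If the convex hull of its exponents and the origin has dimension $N$ and volume $V$, then
$0\le(-1)^N\chi_c(\Gm^N,\cL_\psi(\phi))\le N!\,V$, where $\chi_c$ is the Euler characteristic
\cite[Theorem 1.8]{AS}.

\begin{proposition}\label{p:sum}
Let each of $u,u'\in K^{m\times m}$ have $m$ distinct eigenvalues in $\K$, and let
\[
 F(a,d,\delta)=\det\bigl((u-a)(u'+d)+\delta\bigr).
\]
Let $E$ be $K\times K$ or $\F_{Q^2}$, with norm $\N$ and trace $\Tr$ over $K$, and let $\theta$ be a
nontrivial character of $E^*/K^*$. For all $x,y\in K^*$,
\[
 \Bigl|\sum\theta(e)\,\psi(xa+yd-\Tr e)\Bigr|\le b_mQ^{3/2},
\]
where the sum is over the $(a,d,e)\in K^2\times E^*$ such that $F(a,d,\N(e)/(xy))=0$.
\end{proposition}
\begin{proof}
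The sum is the alternating trace of Frobenius on the groups $H^i_c(\cV,\cL)$, for a variety $\cV$ and
a lisse sheaf $\cL$ of rank one and weight zero. Over $\K$, $\cV$ is the hypersurface
$F(a,d,e_1e_2/(xy))=0$ of $\A^2\times\Gm^2$, and
\[
 \cL=\cL_\psi(\phi)\otimes\cL_\rho(e_1)\otimes\cL_{\rho^{-1}}(e_2),\qquad\phi=xa+yd-e_1-e_2,
\]
with $\rho\ne1$ because $\theta\ne1$. By Deligne's bound it is enough to show that $H^i_c(\cV,\cL)=0$
for $i\ne3$, and that $\dim H^3_c(\cV,\cL)\le b_m$.

\emph{Degrees $i<3$.} Both $\A^2\times\Gm^2$ and the complement of $\cV$ in it are smooth and affine
of dimension four. The sheaf $\cL$ is lisse on them, so their compactly supported cohomology vanishes
below degree four. The excision sequence gives the claim.

\emph{Degrees $i>3$.} Let $U\subset\A^3$ be the surface $F=0$, let $\overline U$ be its closure in
$\mathbb P^1\times\mathbb P^1\times\A^1$, and let $\pi$ be the projection onto the $\delta$-line.
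The coefficients of $a^m$ and $d^m$ in $F$ are $\pm\det(u'+d)$ and $\det(u-a)$. They have simple
roots and do not depend on $\delta$. So $\overline U\setminus U$ consists of $2m$ disjoint sections
of $\pi$. Along each of them $\pi$ is smooth, and $1/(xa+yd)$ and $\delta$ are \'etale coordinates.
In particular, $xa+yd$ has a simple pole on every component of every fibre. Therefore
$R^i\pi_!\cL_\psi(xa+yd)$ vanishes for $i\ne1$. Call $\mathcal G$ the remaining sheaf.

We claim that the inertia group at $\delta=0$ acts unipotently on $\mathcal G$. Near the $2m$
sections, the extension by zero of $\cL_\psi(xa+yd)$ is \'etale locally a constant family over the
$\delta$-line, so it has no vanishing cycles there. The fibre of $U$ over $0$ is
$\det(u-a)\det(u'+d)=0$, a reduced union of $2m$ lines with $m^2$ nodes, and the sheaf is lisse on
$U$. At a node of a flat family of curves the vanishing cycles have rank at most one, and inertia acts
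trivially on them \cite[Expos\'e XV]{SGA}. Hence the generic stalk of $\mathcal G$ is an extension of
two modules with trivial inertia action, which proves the claim.

Let $\mathcal K$ be the pull-back by $\delta\mapsto xy\delta$ of the sheaf in \textbf{1}. By the
K\"unneth formula,
\[
 H^i_c(\cV,\cL)=H^{i-2}_c(\Gm,\mathcal G\otimes\mathcal K).
\]
Inertia at $0$ acts on every composition factor of $\mathcal G\otimes\mathcal K$ through
$\rho^{\pm1}\ne1$. So the generic stalk has no coinvariants, and
$H^2_c(\Gm,\mathcal G\otimes\mathcal K)=0$.

\emph{Degree three.} We now know that $\dim H^3_c(\cV,\cL)=-\chi_c(\cV,\cL)$. By the
Grothendieck--Ogg--Shafarevich formula, a Kummer twist does not change the Euler characteristic of a
complex on $\Gm$. Applying this to the direct images by $e_1$ and $e_2$, we may replace $\cL$ by
$\cL_\psi(\phi)$. Introducing a variable $\lambda$,
\[
 \chi_c(\cV,\cL_\psi(\phi))=\chi_c\bigl(\A^3\times\Gm^2,\cL_\psi(\phi+\lambda F)\bigr).
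\]
The part $\lambda=0$ contributes zero. The rest splits, according to the vanishing of $a$ and $d$,
into tori of dimensions $5,4,4,3$, and \textbf{2} applies to each of them. So $\dim H^3_c$ is at most
the sum of the normalized volumes belonging to the tori of dimensions $5$ and $3$.

For the first torus, the polytope is the convex hull of $\Sigma\times\{0\}$ and $\Delta\times\{1\}$.
Here $\Sigma$ is the standard simplex of $\mathbb R^4$, and $\Delta\subset2m\Sigma$ is the Newton
polytope of $F(a,d,e_1e_2/(xy))$, which has dimension at most three. Integration along the last
coordinate shows that the normalized volume is $\sum_{i=0}^4V_i$, where $V_i$ is the normalized mixed
volume of $i$ copies of $\Delta$ and $4-i$ copies of $\Sigma$. We have $V_i\le(2m)^i$ and $V_4=0$.
In the same way, the second torus gives at most $1+2m$. The total is at most $b_m$.
\end{proof}

\subsection{Twisted characters of \texorpdfstring{$\PGL(2,Q)$}{PGL(2,Q)}}

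Let $\Gamma=\PGL(2,Q)$ act on $\PG(1,Q)=K\cup\{\infty\}$ by linear fractional maps, and let
$\Gamma_\infty$ be the stabilizer of $\infty$. Call an irreducible unitary representation $\Pi$ of
$\Gamma$ \emph{invariant} if there is a unitary operator $I_\Pi$ such that
$I_\Pi\Pi(g)I_\Pi^{-1}=\Pi(g^\sigma)$ for all $g$. In this case put $T_\Pi(g)=\tr(\Pi(g)I_\Pi)$.
These are the twisted characters of \cite{Shi}. Their orthogonality relation reads
\begin{equation}\label{e:orth}
 |\{\gamma\in\Gamma\colon g=\gamma^{-1}\gamma^\sigma\}|
 =\sum_{\Pi\ \mathrm{invariant}}\overline{T_\Pi(1)}\,T_\Pi(g).
\end{equation}
Indeed, the left-hand side is the sum over all irreducible $\Pi$ of $\dim\Pi$ times the trace of the
average over $\gamma$ of $\Pi(\gamma)\Pi(g)\Pi(\gamma^\sigma)^{-1}$. By Schur's lemma this average is
$T_\Pi(g)I_\Pi^{-1}/\dim\Pi$ if $\Pi$ is invariant, and zero otherwise.

The trivial representation contributes $1$ to \eqref{e:orth}. For odd $q$, the representation
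$\eta\circ\det$, with $\eta$ the quadratic character, contributes $\eta(\det g)$.
The Steinberg representation $\mathrm{St}$ is the complement of the constants in the permutation
module on $\PG(1,Q)$. So it contributes $q(\nu(g)-1)$, where
\[
 \nu(g)=|\{x\in\PG(1,Q)\colon g(x^\sigma)=x\}| .
\]

Call the other irreducible representations \emph{ordinary}. Exactly $q-1$ of them are invariant.
To see this, note that the conjugacy classes of $\Gamma$ are labelled by $\tr^2/\det\in K$, with two
classes for the value $4$ and, for odd $q$, two for the value $0$. Hence $\sigma$ fixes $q+1$ classes
for even $q$, and $q+2$ for odd $q$, and Brauer's permutation lemma applies.

We recall the following facts on an ordinary $\Pi$ \cite{PS}.
Let $\mathbf n(b)$ be the map $\xi\mapsto\xi+b$. For $x\in K$, let $V_x$ be the subspace on which every
$\mathbf n(b)$ acts as $\psi(xb)$. Then $\dim V_x=1$ for $x\ne0$, and $\dim V_0\le2$.
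Moreover, there are $E$ and $\theta$ as in Proposition~\ref{p:sum}, and a sign depending only on
$\Pi$, such that
\begin{equation}\label{e:char}
 \tr\Pi(g)=\pm\sum_{\substack{e\in E^*\\ \Tr e=\tr g,\ \N e=\det g}}\theta(e)
\end{equation}
for all nonscalar matrices $g$. For $\Pi=\eta\otimes\mathrm{St}$ one has to add $-\eta(\det g)$.

\begin{lemma}\label{l:T}
Let $\Pi$ be ordinary and invariant. If $g\in\Gamma_\infty$, then $|T_\Pi(g)|\le q+1$.
There are complex numbers $\omega_x$ of modulus one such that, for every
$g=\left(\begin{smallmatrix}a&b\\1&d\end{smallmatrix}\right)\in\Gamma$,
\[
 \Bigl|T_\Pi(g)-\frac1Q\sum_{x\in K^*}\omega_x
 \sum_{\N e=xx^\sigma\det g}\theta(e)\,\psi(xa+x^\sigma d-\Tr e)\Bigr|\le\frac3{\sqrt Q}.
\]
\end{lemma}
\begin{proof}
As $\psi(x^\sigma)=\psi(x)$, the operator $I_\Pi$ maps $V_x$ onto $V_{x^\sigma}$.
If $g\in\Gamma_\infty$, then $\Pi(g)I_\Pi$ maps $V_x$ onto $V_{cx^\sigma}$ for a constant $c\ne0$.
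It fixes $V_0$ and at most $q-1$ of the other $V_x$, which gives the first assertion.

Let $v_1$ be a unit vector of $V_1$ and $D_x=\diag(x,1)$. Then $v_x=\Pi(D_x)^{-1}v_1$ spans $V_x$.
Let $g$ have lower left entry $1$. The matrices $g\mathbf n(b)$, $b\in K$, are nonscalar and have
trace $\tr g+b$. So \eqref{e:char} gives
\[
 \langle\Pi(g)v_1,v_1\rangle=\frac1Q\sum_{b\in K}\psi(-b)\tr\Pi(g\mathbf n(b))
 =\pm\frac1Q\sum_{\N e=\det g}\theta(e)\,\psi(\tr g-\Tr e);
\]
a summand $-\eta(\det g)$ contributes nothing. Apply this formula to $D_xgD_y^{-1}$. It is represented
by a matrix with lower left entry $1$, trace $xa+yd$ and determinant $xy\det g$, and we obtain
$\langle\Pi(g)v_y,v_x\rangle$. Taking $y=x^\sigma$, we see that the double sum in the statement is the
contribution of the $V_x$, $x\ne0$, to $T_\Pi(g)$.

It remains to bound the contribution of $V_0$. We may assume $V_0\ne0$, so that $\dim\Pi\ge Q$.
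Let $J$ be the orthogonal projection onto $V_0$. The Hilbert--Schmidt norm of $J\Pi(g)J$ is constant on
$\Gamma\setminus\Gamma_\infty$, which is a double coset of $\Gamma_\infty$ of size $Q^2(Q-1)$.
By Schur's relations, the sum over $\Gamma$ of the squares of these norms is
$|\Gamma|(\dim V_0)^2/\dim\Pi\le4(Q^2-1)$. Hence
\[
 |\tr(J\Pi(g)JI_\Pi)|\le\sqrt{8(Q+1)}/Q\le3/\sqrt Q .\qedhere
\]
\end{proof}

\subsection{The main theorem}

\begin{theorem}\label{t:main}
Let $q$ be any prime power, and let $f(x)\in\Fqn[x]$ be a scattered polynomial not of pseudoregulus
type. If $|G_f^\circ|=q^t$, $t\ge5$ and $m=n/t$, then
\[
 q^{t-4}<(2m+1)^6 .
\]
\end{theorem}
\begin{proof}
Take $h$ as in \eqref{e:sf}. Replacing it by $h^{-1}$ if necessary, we have $r\le\sqrt Q$.
Put $\varepsilon=Q^{-1/2}$ and $M=(Q+1)^2$, and assume by contradiction that
\begin{equation}\label{e:ass}
 \varepsilon q^2(2m+1)^3\le1 .
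\end{equation}
Let $\gamma_\infty=1$, and let $\gamma_x\in\Gamma$ be the map $\xi\mapsto1/(\xi-x)$ for $x\in K$.
Each $\gamma_x$ permutes the generators. By Lemma~\ref{l:most} and averaging, there is a generator $u$
such that $\cC_{\gamma_x(u)}$ is absolutely irreducible for at least $(1-3m^2\varepsilon)(Q+1)$ points
$x\in\PG(1,Q)$.

Let $u'=huh^{-1}$. Both $K[u]$ and $K[u']$ are fields of degree $m$ over $K$, so linear fractional maps
can be applied to $u$ and $u'$. Define
\[
 \cH=\{g\in\Gamma\colon u-g(u')\mbox{ is singular}\}.
\]
For $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ and two operators $v,v'$, which
need not commute, we have
\begin{equation}\label{e:mob}
 (cv+d)\bigl(\gamma(v)-\gamma(v')\bigr)(cv'+d)=(ad-bc)(v-v').
\end{equation}
Suppose that $\gamma^{-1}\gamma^\sigma\in\cH$, and let $z=\gamma(u)$. Then
$z-hzh^{-1}=\gamma(u)-\gamma^\sigma(u')$ is singular by \eqref{e:mob}, against \eqref{e:crit}.
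So the sum of \eqref{e:orth} over $g\in\cH$ is zero. We show that it is positive.

\emph{The representations that are not ordinary.}
Let $\cH_{x,y}=\{g\in\cH\colon g(y)=x\}$. If $g(y)=x$, then $\gamma_xg\gamma_y^{-1}$ has the form
$\xi\mapsto(Y\xi-Z)/X$. By \eqref{e:mob}, $\cH_{x,y}$ corresponds in this way to the set of $K$-points
of the plane curve
\[
 \det\nolimits_K\bigl(X\gamma_x(u)-Y\gamma_y(u')+Z\bigr)=0,
\]
because each of the lines $X=0$ and $Y=0$ meets this curve in $m$ distinct conjugate points, none of
them rational. For the same reason the curve is irreducible over $K$. For $y=x^\sigma$ it is
$\cC_{\gamma_x(u)}$.

If the curve is not absolutely irreducible, then its $K$-points lie on all of its conjugate components,
so there are at most $m^2/4$ of them. If it is absolutely irreducible, then
\[
 \bigl||\cH_{x,y}|-(Q+1)\bigr|\le m^2\sqrt Q,\qquad
 \Bigl|\sum_{g\in\cH_{x,y}}\eta(\det g)\Bigr|\le m^2\sqrt Q ,
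\]
the second inequality being for odd $q$. These are Weil's bounds, in the form for singular curves
\cite{AP}. For the second one, note that $\eta(\det g)$ is $\eta(Y/X)$ up to a constant sign, and that
$Y/X$ has $m$ simple zeros and $m$ simple poles. On the normalization, of genus $\mathfrak g$, the sum
is thus at most $(2\mathfrak g-2+2m)\sqrt Q$. The singular points change it by at most
$\binom{m-1}2-\mathfrak g$.

Now $\cH$ is the disjoint union of the $\cH_{\infty,y}$, and
$\sum_{g\in\cH}\nu(g)=\sum_x|\cH_{x,x^\sigma}|$. Therefore
\[
 |\cH|\le M(1+m^2\varepsilon),\qquad
 \Bigl|\sum_{g\in\cH}\eta(\det g)\Bigr|\le Mm^2\varepsilon,\qquad
 \sum_{g\in\cH}\nu(g)\ge M(1-4m^2\varepsilon).
\]
The representations under consideration thus contribute at least
\[
 q\sum_{g\in\cH}\nu(g)-(q-1)|\cH|-Mm^2\varepsilon\ \ge\ M(1-5qm^2\varepsilon).
\]

\emph{The ordinary representations.}
If $g=\left(\begin{smallmatrix}a&b\\1&d\end{smallmatrix}\right)$, then
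\[
 (u-g(u'))(u'+d)=(u-a)(u'+d)+\det g .
\]
So $\cH\setminus\Gamma_\infty$ is in bijection with the zeros $(a,d,\delta)\in K^2\times K^*$ of the
polynomial $F$ of Proposition~\ref{p:sum}. That proposition and Lemma~\ref{l:T} give, for every
ordinary invariant $\Pi$,
\[
 \Bigl|\sum_{g\in\cH}T_\Pi(g)\Bigr|\le b_mQ^{3/2}+3\varepsilon|\cH|+(q+1)|\cH_{\infty,\infty}|
 \le(b_m+8)M\varepsilon .
\]
Here we used $|\cH|\le2M$, $|\cH_{\infty,\infty}|\le2(Q+1)$ and $q+1\le\sqrt Q$.
There are $q-1$ such $\Pi$, and $|T_\Pi(1)|\le q+1$.

Altogether, the sum of \eqref{e:orth} over $\cH$ is at least
\[
 M\bigl(1-\varepsilon\,[\,5qm^2+(q^2-1)(b_m+8)\,]\bigr).
\]
For $q\ge3$ and $m\ge2$, the square bracket is less than
$q^2(\frac53m^2+b_m+8)\le q^2(2m+1)^3$. By \eqref{e:ass} the sum is positive, a contradiction.
\end{proof}

Since $2m+1\le n/2$ for $t\ge5$ and $m\ge2$, we have

\begin{corollary}\label{c:log}
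If $f(x)\in\Fqn[x]$ is scattered and not of pseudoregulus type, and $|G_f^\circ|=q^t$, then
$t<4+6\log_q(n/2)$.
\end{corollary}

\begin{example}
Let $n=\ell^2$, where $\ell\ge29$ is a prime. Then $3^{\ell-4}>(2\ell+1)^6$. So, for every $q$, a
scattered polynomial over $\Fqn$ has a standard form only if it is of pseudoregulus type.
\end{example}

\section{Stabilizers of degree three and four}\label{s:34}

In this section $t\in\{3,4\}$ and $m\ge3$. Take variables $Z_p$, $p\in\Z_n$, and put
$\mathbf Z_p=(Z_{p+it})_{i\in\Z_m}$. Let $A^{(p)}$ be the Dickson matrix $A$ with its entries raised to
the power $q^p$. The polynomials $R_p=P_{A^{(p)}}(\mathbf Z_p,\mathbf Z_{p+s})$ satisfy $R_{p+t}=R_p$.
Let $\cY\subset\A^n$ be their common zero set.

Let $\varphi$ raise the coefficients to the power $q$ and send $Z_p$ to $Z_{p+1}$. Then
$\varphi(R_p)=R_{p+1}$. In the coordinates given by an $\Fq$-basis of $\Fqn$, $\varphi$ is the usual
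Frobenius, and the rational points of $\A^n$ are the $(\zeta^{q^p})_p$, $\zeta\in\Fqn$.
By \eqref{e:crit}, $\cY$ has at most $q$ rational points.

Listing the blocks of variables in the order $\mathbf Z_0,\mathbf Z_s,\mathbf Z_{2s},\dots$, the
equations of $\cY$ become
\begin{align*}
 &P_A(x,y)=P_B(y,z)=P_C(z,x)=0&&(t=3),\\
 &P_{A_1}(x,v)=P_{A_2}(v,y)=P_B(y,z)=P_C(z,x)=0&&(t=4).
\end{align*}
Each matrix here is some $A^{(p)}$, up to a cyclic shift of its columns, and so is indecomposable.

\begin{lemma}\label{l:fib}
Let $B,C$ be indecomposable. The set $\cF_{x,y}=\{z\colon P_B(y,z)=P_C(z,x)=0\}$ has dimension at most
$m-1$. It has dimension at most $m-2$ if $(x,y)$ lies outside a closed subset of codimension three of
$\A^{2m}$.
\end{lemma}
\begin{proof}
Both polynomials in $z$ have leading form $\pm\prod z_k$. Suppose that they have a nonconstant common
factor. It stays nonconstant on the line $z=c\one$, so $x_i=y_k$ for some $i,k$ by \eqref{e:diag}.
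If $x$ or $y$ has distinct coordinates, then the two polynomials are proportional by Lemma~\ref{l:P}.
In this case $y$ is a permutation of $x$, which amounts to $m\ge3$ linear conditions. Otherwise both
$x$ and $y$ have a repeated coordinate, and we have three independent linear conditions.
\end{proof}

For a matrix $A\in\GL(m,\K)$, consider the linear forms $\lambda_i(w)=(Aw)_i$ and $\mu_k(w)=w_k$.
If $w,w'\in\K^m$ and none of the forms vanishes at $w$, then
\begin{equation}\label{e:par}
 x_i=\lambda_i(w')/\lambda_i(w),\qquad y_k=\mu_k(w')/\mu_k(w)
\end{equation}
is a point of $\cW_A$. For indecomposable $A$, a general point of $\cW_A$ has this form, by
Lemma~\ref{l:P}. Substituting \eqref{e:par}, we obtain two polynomials in $(w,w',z)$:
\[
 \Psi_1=P_C(z,x)\prod_i\lambda_i(w),\qquad \Psi_2=P_B(y,z)\prod_k\mu_k(w).
\]

\begin{lemma}\label{l:tri}
Let $B,C$ be indecomposable, and let every row of $A$ and of $A^{-1}$ have at least three nonzero
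entries. Then $\widetilde\cY_A=\{\Psi_1=\Psi_2=0\}\subset\A^{3m}$ is irreducible of dimension $3m-2$.
\end{lemma}
\begin{proof}
The hypothesis on $A$ says that any three of the $2m$ forms are independent.
On the subspace $z=c\one$, of codimension $m-1$, \eqref{e:diag} gives
\[
 \Psi_1=\pm\prod_i\lambda_i(w'-cw),\qquad\Psi_2=\prod_k\mu_k(w'-cw).
\]
So this subspace meets $\widetilde\cY_A$ in the union of the irreducible varieties
\[
 \mathcal E_{ik}\colon\ \lambda_i(w'-cw)=\mu_k(w'-cw)=0,
\]
each of dimension $2m-1$. Call a point of $\mathcal E_{ik}$ \emph{regular} if no third form vanishes at
$w'-cw$. Regular points exist, and $d\Psi_1$, $d\Psi_2$ are independent at them. Hence
$\mathcal E_{ik}$ lies in exactly one component of $\widetilde\cY_A$, and this has dimension $3m-2$.

Both equations are homogeneous when $w,w',z$ have weights $1,2,1$. So every component passes through
the origin. It meets the subspace $z=c\one$ in dimension at least $(3m-2)-(m-1)$, and therefore
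contains some $\mathcal E_{ik}$.

Fix $i$, and take $w,w'$ general in $\ker\lambda_i$. Then $\Psi_1$ vanishes for all $z$, and the $y_k$
in \eqref{e:par} are defined and distinct. By Lemma~\ref{l:P}, the points $(w,w',z)$ with $P_B(y,z)=0$
form an irreducible subvariety of $\widetilde\cY_A$. For every $k$ it contains $(w,w',y_k\one)$.
This is a regular point of $\mathcal E_{ik}$, since $w'-y_kw$ is general in
$\ker\lambda_i\cap\ker\mu_k$. Thus the component containing $\mathcal E_{ik}$ does not depend on $k$.
By symmetry it does not depend on $i$.
\end{proof}

\begin{proposition}\label{p:comp}
After replacing $h$ by $h^{-1}$ if necessary, $\cY$ has an irreducible component of dimension $n-t$
that is fixed by $\varphi$.
\end{proposition}
\begin{proof}
Let $\cY_1$ be any component, so that $\dim\cY_1\ge n-t$. The fibres of the projection onto $(x,y)$
are one variety as in Lemma~\ref{l:fib} if $t=3$, and a product of two if $t=4$. If $\cY_1$ lay over an
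exceptional subset of that lemma, its dimension would be at most $2m-3+(t-2)(m-1)<n-t$.
Hence $\dim\cY_1=n-t$, and $\cY_1$ dominates $\cW_A$ if $t=3$, and $\A^{2m}$ if $t=4$.
Three cases are possible.

1) $t=4$. The projection of $\cY_1$ onto $(x,v,y)$ has dimension at least $3m-2$. So $\cY_1$ dominates
both $\cW_{A_1}$ and $\cW_{A_2}$. At a general point of $\cY_1$, Lemma~\ref{l:P} gives vectors $w$ and
$\tilde w$ with
\[
 vA_2w=A_2yw,\qquad xA_1\tilde w=A_1v\tilde w,\qquad\tilde w=dA_2w,
\]
where $d$ is an invertible diagonal matrix. With $w'=yw$, the pair $(x,y)$ is given by \eqref{e:par}
for the matrix $A_1dA_2$, and $v_j=(A_2w')_j/(A_2w)_j$.

In an indecomposable matrix of order $m\ge3$, a row has at least two nonzero entries, and two rows
together occupy at least three columns. So $A_1dA_2$ satisfies the hypothesis of Lemma~\ref{l:tri} for
$d$ in a nonempty open set $\mathcal D$. The triple $(x,v,y)$ does not change when $d$ or $(w,w')$ is
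multiplied by a scalar. Hence the triples arising from $d\notin\mathcal D$ form a set of dimension at
most $3m-3$, and a general point of $\cY_1$ arises from some $d\in\mathcal D$.

The variety $\Psi_1=\Psi_2=0$ in $\mathcal D\times\A^{3m}$ is irreducible: its components have dimension
at least $4m-2$, and its fibres over $\mathcal D$ are irreducible of dimension $3m-2$. It maps
rationally into $\cY$, and the image is dense in $\cY_1$. As $\cY_1$ is arbitrary, $\cY$ is irreducible.

2) $t=3$, and neither $h$ nor $h^{-1}$ is a binomial. Then Lemma~\ref{l:tri} applies to the Dickson
matrix $A$. By \eqref{e:par}, $\widetilde\cY_A$ maps rationally into $\cY$, with image dense in $\cY_1$.
Again $\cY$ is irreducible.

3) $t=3$, and $h$ or $h^{-1}$ is a binomial; we may assume that $h$ is. Let $(x,y)$ be the generic point
of $\cW_A$. The determinants $P_B$ and $P_C$ have two terms each. So $\cF_{x,y}$ is an open part of the
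variety $\cF\subset(\mathbb P^1)^m$ defined by the multihomogeneous forms of
\[
 \prod_k(z_k-a_k)=\kappa\prod_k(z_k-b_k),\qquad\prod_k(z_k-a_k')=\kappa'\prod_k(z_k-b_k').
\]
Here $\kappa\kappa'\ne0$, $a_k=x_{k+j_1}$ and $b_k=x_{k+j_2}$, where $j_1-j_2$ generates $\Z_m$, while
$a'_k$ and $b'_k$ are two different coordinates of $y$. For each $k$ the four values are distinct.

No point $z$ with $z_k\in\{a_k,b_k\}$ for all $k$, and with both letters used, satisfies the second
equation. Indeed, such a $z$ omits some $x_i$. Then $P_B(y,z)$ is a nonzero polynomial in $x,y$ that does
not involve $x_i$, and so it is not a multiple of $P_A$.

Every component of $\cF$ meets the ample divisor $\prod(z_k-a_k)=0$ in dimension at least $m-3$.
So it contains one of the varieties
\[
 \cF_{jk}=\cF\cap\{z_j=a_j,\ z_k=b_k\},\qquad j\ne k .
\]
These are geometrically irreducible of dimension $m-3$, because the second equation prescribes a finite
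nonzero value for a product of linear fractional functions of the remaining coordinates.
For $l\ne k$, consider the point with $z_k=b_k$, with $z_j=a_j$ for all $j\ne k,l$, and with $z_l$ given
by the second equation. By the previous paragraph $z_l\ne a_l,b_l$. At this point the differential of
the first equation is nonzero and does not involve $dz_l$, while that of the second involves $dz_l$.
So it is a smooth point of $\cF$, and it lies on $\cF_{jk}$ for all $j\ne k,l$.

If $m\ge4$, it follows that $\cF_{jk}$ and $\cF_{j'k}$ lie in one and the same component of $\cF$, and in
no other. Exchanging $a$ and $b$, the same holds for $\cF_{jk}$ and $\cF_{jk'}$. Hence $\cF$ is
irreducible, and so is $\cY$.

If $m=3$, the $\cF_{jk}$ are six distinct smooth points. The components of $\cY$ determine disjoint
nonempty subsets of them. The map $\varphi^3$ sends $\cF_{jk}$ to $\cF_{j+1,k+1}$, so $\varphi^9$ fixes
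every component. There are at most six components, so the orbits of $\varphi$ on them have length $1$ or
$3$, and $\varphi^3$ fixes each of them. But $\varphi^3$ has only two orbits on the six points.
Hence there are at most two components, and $\varphi$ fixes each of them.
\end{proof}

\begin{theorem}\label{t:34}
Let $f(x)\in\Fqn[x]$ be scattered, with $|G_f^\circ|=q^t$, $t\in\{3,4\}$ and $m=n/t\ge3$.
Then $q<12\,m^{13t/3}$.
\end{theorem}
\begin{proof}
By \cite[Theorem 7.1]{CM}, if an absolutely irreducible affine variety over $\Fq$ has dimension $e>0$ and
degree $\delta$, and $q>2(e+1)\delta^2$, then its number of rational points differs from $q^e$ by at most
$(\delta-1)(\delta-2)q^{e-1/2}+5\delta^{13/3}q^{e-1}$.
For the component in Proposition~\ref{p:comp} we have $e=n-t<m^t$, and $\delta\le m^t$ by B\'ezout's
inequality. If $q\ge12m^{13t/3}$, it has at least $(1-12^{-1/2}-5/12)\,q^{n-t}>q$ rational points,
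a contradiction.
\end{proof}

\begin{corollary}\label{c:all}
Let $f(x)\in\Fqn[x]$ be scattered, with $|G_f^\circ|=q^t$. Then $t\in\{1,2,n\}$, or
$(n,t)\in\{(6,3),(8,4)\}$, or else $q^t<n^{70}$ and $q<n^{18}$.
\end{corollary}
\begin{proof}
Assume that neither of the first two alternatives holds. If $t\ge5$, then Theorem~\ref{t:main} gives
$q<n^6$ and $q^t\le(q^{t-4})^5<n^{30}$. If $t\in\{3,4\}$, then $m\ge3$, and Theorem~\ref{t:34} gives
$q<n^{13t/3}\le n^{52/3}$.
\end{proof}

\begin{remark}\label{r:open}
The first two alternatives cannot be dropped. Lunardon--Polverino binomials have $t=1$ or $t=2$
according to the parity of $n$ \cite{LZ}. The pair $(6,3)$ occurs for $q>4$, and $(8,4)$ for odd $q$
\cite{CMPZ}. We know of no example for the third alternative, and we cannot exclude it. For each value
of $n/t$, Theorems~\ref{t:main} and~\ref{t:34} confine it to a finite, explicit set of pairs $(q,t)$.
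\end{remark}

\section{Homologies of the related translation planes}\label{s:tp}

Let $q>3$. The plane $\cA_f$ is defined by the spread obtained from the Desarguesian spread of $\Fqn^2$
by replacing the elements that meet $U_f$ nontrivially with the subspaces $aU_f$, $a\in\Fqn^*$
\cite{CLZ}. Let $|G_f^\circ|=q^t$. By \cite[Theorem 5.4]{LZ}, if $t=1$ then $\cA_f$ has no nontrivial
affine central collineation. If $t>1$, its affine homologies with axis through the origin form two
cyclic groups of order
\[
 \omega_f=(q^t-1)/(q-1).
\]
So far this order could only be bounded by $(q^{n/2}-1)/(q-1)$ outside the pseudoregulus case.

\begin{theorem}
Let $q>3$, $n>2$, and let $f(x)\in\Fqn[x]$ be a scattered polynomial not of pseudoregulus type.
\begin{enumerate}[$(i)$]
\item $\omega_f<q^3n^6/48$.
\item If $n\notin\{6,8\}$, then $\omega_f\in\{1,q+1\}$ or $\omega_f<n^{70}$.
\item If every prime divisor of $n$ is at least $4+6\log_q(n/2)$, then $\cA_f$ has no nontrivial affine
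central collineation.
\end{enumerate}
\end{theorem}
\begin{proof}
We have $\omega_f<\frac43q^{t-1}$, and $q^{t-1}<q^3(n/2)^6$ by Corollary~\ref{c:log}. This gives $(i)$.
Assertion $(ii)$ follows from Corollary~\ref{c:all}. Under the hypothesis of $(iii)$,
Corollary~\ref{c:log} shows that the divisor $t$ of $n$ is smaller than every prime divisor of $n$,
so $t=1$.
\end{proof}

\end{document}
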